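\documentclass[11pt,a4paper]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\cl}{cl}

\title{A sublogarithmic bound on spanning bipartite connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f(k,n)$ be the least integer $s$ such that every $s$-connected graph on $n$ vertices has a spanning bipartite $k$-connected subgraph. Thomassen conjectured that $f(k,n)$ is bounded by a function of $k$. For fixed $k\ge3$, all previous upper bounds have order $\log n$. We prove that
\[
f(k,n)\le(45+o(1))\,k^2\,\frac{\log n}{\log\log n},
\]
so $f(k,n)=o(\log n)$ for every fixed $k$. We also show that $f(k,n)\ge(5/2-\varepsilon)k$ when $k$ is large and $n$ is large in terms of $k$.
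\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms are natural unless a base is shown. A graph is \emph{$k$-connected} if it has more than $k$ vertices and stays connected after the deletion of any set of at most $k-1$ vertices. For $1\le k\le n/2$, let $f(k,n)$ be the least integer $s$ such that every $s$-connected graph on $n$ vertices has a spanning bipartite $k$-connected subgraph. Thomassen~\cite{T} conjectured in 1989 that $f(k,n)$ is bounded by a function of $k$ alone.

\paragraph{Previous results.}
Delcourt and Ferber~\cite{DF} proved $f(k,n)=O(k^3\log n)$, and Yuster~\cite{Y} proved $f(k,n)\le22k^2\log_2n$. Gutin, Hao and Zhou~\cite{GHZ} obtained
\[
f(k,n)\le6(k-1)\log_2\frac n{k-1}\qquad(2\le k\le n/2).
\]
Christoph, Hunter and Sudakov~\cite[Theorem~1.6]{CHS} then proved that an $s$-connected graph with $s=\omega(\log n)$ has a spanning bipartite $\Omega(s)$-connected subgraph. This gives
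\[
f(k,n)=O(k+\log n),
\]
which is, to our knowledge, the best previous bound. Each of these results improves the dependence on $k$. For fixed $k\ge3$, which is the setting of the conjecture, the order $\log n$ has not been improved since~\cite{DF}.

\paragraph{New results.}
Our main theorem improves the dependence on $n$.

\begin{theorem}\label{thm:main}
Let $2\le k\le n/2$ and let $\ell\ge2$ be an integer. If $n\le10k^2\ell^{\ell}$, then $f(k,n)\le45k^2\ell$. Consequently,
\[
f(k,n)\le108\,k^2\,\frac{\log n}{\log\log n}
\]
for all $2\le k\le n/2$. As $n\to\infty$, the constant $108$ can be replaced by $45+o(1)$, uniformly in $k$.
\end{theorem}

For every fixed $k\ge3$, this improves all the bounds above by a factor of order $\log\log n$. More generally, it improves them by an unbounded factor whenever $k=o(\sqrt{\log\log n})$. It does not improve the order of the bound of~\cite{CHS} for larger $k$, and it does not settle Thomassen's conjecture.

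Theorem~\ref{thm:main} follows from a statement that does not involve $n$.

\begin{theorem}\label{thm:structure}
Let $k,\ell\ge2$ be integers, and let $G$ be a $45k^2\ell$-connected graph with no spanning bipartite $k$-connected subgraph. Then $G$ contains more than $\ell^{\ell-1}$ vertex-disjoint bipartite $k$-connected subgraphs, each with at least $10k^2\ell$ vertices.
\end{theorem}

We also give a lower bound. A maximum cut of a $(2k-1)$-edge-connected graph is a spanning bipartite $k$-edge-connected subgraph. For vertex-connectivity the factor $2$ is not enough.

\begin{proposition}\label{prop:lower}
For every $\varepsilon>0$, every $k\ge k_0(\varepsilon)$ and every $n\ge n_0(k,\varepsilon)$, we have $f(k,n)\ge(5/2-\varepsilon)k$.
\end{proposition}

\paragraph{Method.}
Following~\cite{DF,Y,GHZ}, we partition the vertex set into singletons and large sets that span bipartite $k$-connected subgraphs. We choose the partition whose sequence of part sizes is lexicographically largest; compare the greedy choice in~\cite{DF}. To contradict this choice, it suffices to find a sufficiently large bipartite $k$-connected subgraph that is larger than every part it meets. Such a subgraph is allowed to break parts.

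We run a form of bootstrap percolation on the parts: a part becomes infected when it has $K$ suitable edges to infected parts. The key step is Lemma~\ref{lem:step}. It shows that lowering $K$ by $5k^2$, an amount independent of $\ell$, divides the number of seeds needed to infect everything by at least $\ell$. To prove it, we choose new seeds from largest to smallest and then colour the graph in the opposite direction, so that each new seed is coloured after most of the parts it is attached to. The counting lemma of Section~\ref{sec:count} then bounds the number of new seeds. The count in that lemma is modelled on the proof of Mader's theorem and on the sparsity counts of rigidity theory.

Besides K\H onig's matching theorem, we use two standard facts.
\begin{itemize}
\item (Erd\H os) A graph of minimum degree at least $2d$ has a spanning bipartite subgraph of minimum degree at least $d$, namely a maximum cut.
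\item (Mader~\cite{M}) For every positive integer $q$, a graph of average degree at least $4q$ has a $q$-connected subgraph.
\end{itemize}

\section{A counting lemma}\label{sec:count}

Let $P$ be a nonempty set of vertices of a graph. If an edge has exactly one end in $P$, we call its other end the \emph{outer end}. An \emph{attachment} of $P$ is a set of such edges which have distinct outer ends and which, if $|P|>1$, form a matching. Every subset of an attachment is an attachment. A part of a partition is \emph{large} if it is not a singleton.

\begin{lemma}\label{lem:count}
Let $k,\ell\ge2$ be integers. Let $H$ be a graph with a vertex partition $P_1,\dots,P_N$ in which every large part has at least $2k$ vertices and induces a $k$-connected subgraph. Put $V_0=\varnothing$ and $V_i=P_1\cup\dots\cup P_i$. For each $i$, let $F_i$ be an attachment of $P_i$ in $H$ with all outer ends in $V_{i-1}$. Suppose that $|F_i|\ge2k^2$ for all but at most $t$ indices $i$.

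Let $J$ be a set of indices such that, for each $i\in J$,
\begin{enumerate}
\item[(i)] $P_i$ is large and $|F_i|\ge2k^2(\ell+1)$;
\item[(ii)] there is no set $U$ with $P_i\subsetneq U\subseteq V_i$ for which $H[U]$ is $k$-connected.
\end{enumerate}
Then $|J|\le t/\ell$.
\end{lemma}

\begin{proof}
Put $g(z)=2k(z-k)$. For $E\subseteq E(H)$ and $U\subseteq V(H)$, let $e_E(U)$ be the number of edges of $E$ with both ends in $U$, and define
\[
w_E(U)=e_E(U)+\sum_{\substack{i:\ P_i\subseteq U\\ P_i\text{ large}}}g(|P_i|).
\]
Call $E$ \emph{sparse on $W$} if $w_E(U)\le g(|U|)$ for every $U\subseteq W$ with $|U|\ge2k$. Call $U$ \emph{tight} for $E$ if $|U|\ge2k$ and $w_E(U)=g(|U|)$.

If $|U|\le2k$ and $U$ is not itself a large part, then $U$ contains no large part, so
\begin{equation}\label{eq:small}
w_E(U)\le\binom{|U|}2<2k^2=g(2k).
\end{equation}
Using the first inequality of \eqref{eq:small} for sets of size less than $2k$, we see that
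\begin{equation}\label{eq:crude}
w_E(U)\le2k|U|\qquad\text{whenever $E$ is sparse on $W$ and $U\subseteq W$.}
\end{equation}

\medskip\noindent\textbf{Claim 1.}
\emph{Let $E$ be sparse on $W$ and let $U\subseteq W$ be tight. Then every $v\in U$ either lies in a large part contained in $U$, or is joined by edges of $E$ to at least $2k$ vertices of $U$. Moreover, $H[U]$ is $k$-connected.}

\smallskip
Suppose that $v\in U$ lies in no large part contained in $U$. Then $U$ is not a large part, so $|U|>2k$ by \eqref{eq:small}. The number of edges of $E$ from $v$ to $U$ is
\[
w_E(U)-w_E(U\setminus\{v\})\ge g(|U|)-g(|U|-1)=2k.
\]
This proves the first assertion.

Suppose that $H[U]$ is not $k$-connected. Since $|U|\ge2k>k$, we can write $U=U_1\cup U_2$, where $|U_1\cap U_2|\le k-1$, the sets $U_1\setminus U_2$ and $U_2\setminus U_1$ are nonempty, and no edge of $H$ joins these two sets. Every large part contained in $U$ induces a $k$-connected graph, so it is contained in $U_1$ or in $U_2$. The first assertion, applied to a vertex of $U_1\setminus U_2$, therefore gives $|U_1|\ge2k$. Similarly $|U_2|\ge2k$. Every edge and every part counted by $w_E(U)$ is counted by $w_E(U_1)$ or $w_E(U_2)$, and all contributions are nonnegative. Hence
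\[
w_E(U)\le g(|U_1|)+g(|U_2|)\le2k\bigl(|U|+(k-1)-2k\bigr)<g(|U|),
\]
a contradiction. This proves Claim~1.

\medskip
We now construct sets $A_i\subseteq F_i$ such that $E_i=A_1\cup\dots\cup A_i$ is sparse on $V_i$. Start with $E_0=\varnothing$, and suppose that $E_{i-1}$ has been constructed. All its edges lie inside $V_{i-1}$.

We first check that $E_{i-1}$ is sparse on $V_i$. Let $U\subseteq V_i$ with $|U|\ge2k$, and put $U'=U\setminus P_i$. If $P_i$ is large and contained in $U$, then \eqref{eq:crude} gives
\[
w_{E_{i-1}}(U)=g(|P_i|)+w_{E_{i-1}}(U')\le g(|P_i|)+2k|U'|=g(|U|).
\]
Otherwise, sparsity on $V_{i-1}$ and \eqref{eq:small} give
\[
w_{E_{i-1}}(U)=w_{E_{i-1}}(U')\le g(\max\{|U'|,2k\})\le g(|U|).
\]
We may therefore choose an inclusion-maximal set $A_i\subseteq F_i$ such that $E_i=E_{i-1}\cup A_i$ is sparse on $V_i$. The only edges of $E_i$ that meet $P_i$ are those of $A_i$.

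Put $c_i=2k^2$ if $P_i$ is large, and $c_i=2k$ if $P_i$ is a singleton.

\medskip\noindent\textbf{Claim 2.}
\emph{If $A_i\ne F_i$, then $|A_i|\ge c_i$ and $i\notin J$.}

\smallskip
Take $uv\in F_i\setminus A_i$ with $u\in P_i$. Adding $uv$ to $E_i$ destroys sparsity on $V_i$. Since all weights are integers, some $U\subseteq V_i$ containing $u$ and $v$ is tight for $E_i$. If $P_i=\{u\}$, then $|A_i|\ge2k$ by Claim~1, and $i\notin J$ by (i).

Suppose that $P_i$ is large. Since $F_i$ is a matching, no edge of $E_i$ meets $u$. Claim~1 therefore gives $P_i\subseteq U$. As $v\in U\setminus P_i$ and $H[U]$ is $k$-connected, (ii) shows that $i\notin J$.

Put $U'=U\setminus P_i$ and $z=|U'|\ge1$, and let $a$ be the number of edges of $A_i$ inside $U$. These edges have distinct outer ends, so $a\le z$. Tightness gives
\[
a=g(|U|)-g(|P_i|)-w_{E_i}(U')=2kz-w_{E_i}(U').
\]
If $z<2k$, then $a\ge2kz-\binom z2>z$ by \eqref{eq:small}, which is impossible. Thus $z\ge2k$, and $|A_i|\ge a\ge2kz-g(z)=2k^2$. This proves Claim~2.

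\medskip
By the definition of $c_i$,
\[
w_{E_N}(V_N)=\sum_{i=1}^N\bigl(2k|P_i|-c_i+|A_i|\bigr).
\]
So \eqref{eq:crude} gives $\sum_{i=1}^N(|A_i|-c_i)\le0$. We bound the terms of this sum from below.
\begin{itemize}
\item If $i\in J$, then $A_i=F_i$ by Claim~2, so $|A_i|-c_i\ge2k^2\ell$.
\item If $i\notin J$ and $|F_i|\ge2k^2$, then $|A_i|-c_i\ge0$. This is clear if $A_i=F_i$, and follows from Claim~2 otherwise.
\item There are at most $t$ other terms, and each is at least $-2k^2$.
\end{itemize}
Hence $2k^2\ell|J|-2k^2t\le0$, as required.
\end{proof}

\section{The extremal partition}

In this section and the next, fix integers $k,\ell\ge2$, put
\[
q=5k^2\ell,
\]
and let $G$ be a $9q$-connected graph.

Call $U\subseteq V(G)$ \emph{good} if $|U|\ge2q$ and $G[U]$ has a spanning bipartite $k$-connected subgraph. Consider the partitions of $V(G)$ into good sets and singletons; the partition into singletons is one of them. Choose such a partition $\cP$ whose sequence of part sizes, listed in nonincreasing order, is lexicographically largest. Let $R$ be a largest part of $\cP$.

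For each large part $P$, fix a spanning bipartite $k$-connected subgraph $H_P$ of $G[P]$. For a singleton $P$, let $H_P$ be the one-vertex graph on $P$. In both cases $H_P$ has two proper red--blue colourings, obtained from each other by swapping the colours. If the outer ends of an attachment of $P$ have already been coloured, then each of its edges is bichromatic in exactly one of these two colourings. So one of the two makes at least half of the attachment bichromatic.

Parts (b) and (d) of the next lemma are the merging and matching arguments used in~\cite{Y,GHZ}.

\begin{lemma}\label{lem:partition}
The partition $\cP$ has the following properties.
\begin{enumerate}
\item[(a)] Every good set $U$ meets a part of size at least $|U|$.
\item[(b)] An attachment of a part $P$ has at most $2k-2$ outer ends in any one other part $Q$.
\item[(c)] If $W$ is a nonempty union of singleton parts, then some vertex of $W$ has more than $q$ neighbours outside $W$. In particular, $R$ is large.
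\item[(d)] Every large part $P\ne R$ has an attachment of size $2q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not. Replace the parts meeting $U$ by $U$ itself and by singletons for their remaining vertices. This keeps every part of size at least $|U|$ and creates one more such part. The sequence of sizes increases lexicographically, a contradiction.

(b) Suppose that at least $2k-1$ edges of the attachment end in $Q$. Their outer ends are distinct, so $Q$ is large. Colour $H_Q$ properly, and then colour $H_P$ properly so that at least $k$ of these edges are bichromatic. Together with $H_P$ and $H_Q$, the bichromatic edges form a bipartite graph on $P\cup Q$.

Delete at most $k-1$ vertices from this graph. What remains of $H_Q$ is nonempty and connected. If anything remains of $H_P$, it is connected, and at least one of the bichromatic attachment edges survives. Thus the graph is $k$-connected, and $P\cup Q$ is good. This contradicts (a).

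(c) Otherwise $G[W]$ has minimum degree at least $8q$. It then has a bipartite subgraph of minimum degree at least $4q$, and hence, by Mader's theorem, a bipartite $q$-connected subgraph. Both sides of this subgraph have at least $q$ vertices, and $q\ge k$, so its vertex set is good. This contradicts (a). Since $W=V(G)$ cannot satisfy the conclusion, not all parts are singletons, so $R$ is large.

(d) Both $P$ and $V(G)\setminus P\supseteq R$ have at least $2q$ vertices. If there were no matching of size $2q$ between them, K\H onig's theorem would give a set of fewer than $2q$ vertices covering all edges between them. Deleting this set would disconnect $G$.
\end{proof}

\section{Reducing the number of seeds}

Let $K$ be a positive integer and let $\cS\subseteq\cP\setminus\{R\}$ be a family of \emph{seeds}. Initially, $R$ and the members of $\cS$ are infected. As long as some uninfected part has an attachment of size $K$ with all outer ends in infected parts, we infect one such part. Let $\cl_K(\cS)$ be the final family of infected parts. The rule is monotone, so $\cl_K(\cS)$ does not depend on the choices made, and it can only grow when $\cS$ grows. Define
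\[
\tau(K)=\min\bigl\{|\cS|:\ \cS\subseteq\cP\setminus\{R\},\ \cl_K(\cS)=\cP\bigr\}.
\]

\begin{lemma}\label{lem:step}
If $1\le K\le q-5k^2$, then $\tau(K)\le\tau(K+5k^2)/\ell$.
\end{lemma}

\begin{proof}
Put $t=\tau(K+5k^2)$, and choose a family $\cS$ of $t$ seeds with $\cl_{K+5k^2}(\cS)=\cP$. Let $\prec$ be the order in which the parts become infected in this process, with $R$ and the members of $\cS$ first. Every part $P\notin\cS\cup\{R\}$ has an attachment $D(P)$ of size $K+5k^2$ whose outer ends lie in parts preceding $P$ under $\prec$.

\medskip\noindent\emph{Step 1: choosing new seeds.}
Put $\cI_0=\cl_K(\varnothing)$, so that $R\in\cI_0$. For $j=1,2,\dots$, as long as $\cI_{j-1}\ne\cP$, let $Q_j$ be a largest part outside $\cI_{j-1}$, and put
\[
\cI_j=\cl_K(\{Q_1,\dots,Q_j\}),\qquad\cL_j=\cI_j\setminus\cI_{j-1}.
\]
The construction ends with $\cI_r=\cP$ for some $r$, and $\tau(K)\le r$. We shall show that $r\le t/\ell$. We may assume $r\ge1$.

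The infection cannot be continued from $\cI_{j-1}$. Therefore
\begin{equation}\label{eq:closed}
\begin{gathered}
\text{every attachment of a part outside $\cI_{j-1}$}\\
\text{has fewer than $K$ outer ends in the parts of $\cI_{j-1}$.}
\end{gathered}
\end{equation}
Each $Q_j$ is large. Otherwise all parts outside $\cI_{j-1}$ would be singletons, and Lemma~\ref{lem:partition}(c), applied to their union, would contradict \eqref{eq:closed}.

\medskip\noindent\emph{Step 2: reversing the layers.}
List the parts outside $\cI_0$ layer by layer, in the order
\[
\cL_r,\ \cL_{r-1},\ \dots,\ \cL_1.
\]
Within $\cL_j$, put $Q_j$ last and order the other parts by $\prec$. The parts listed up to and including $Q_j$ are exactly the parts outside $\cI_{j-1}$. By the choice of $Q_j$,
\begin{equation}\label{eq:largest}
\text{no part listed before $Q_j$ is larger than $Q_j$.}
\end{equation}

We give each listed part $P$ an attachment $D'(P)$ whose outer ends lie in parts listed before $P$. There are three cases.
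\begin{itemize}
\item Suppose $P=Q_j$. Take an attachment of size $2q$ from Lemma~\ref{lem:partition}(d), and discard the edges ending in parts of $\cI_{j-1}$. The remaining edges end in parts listed before $Q_j$. By \eqref{eq:closed},
\[
|D'(Q_j)|\ge2q-K\ge q+5k^2\ge4k^2(\ell+1).
\]

\item Suppose $P\in\cL_j$, $P\ne Q_j$ and $P\notin\cS$. Take $D(P)$, and discard the edges ending in parts of $\cI_{j-1}$ or in $Q_j$. Each remaining edge ends either in a layer $\cL_h$ with $h>j$, or in a part of $\cL_j\setminus\{Q_j\}$ that precedes $P$ under $\prec$. In both cases it ends in a part listed before $P$. By \eqref{eq:closed} and Lemma~\ref{lem:partition}(b),
\[
|D'(P)|\ge(K+5k^2)-K-(2k-2)\ge4k^2.
\]

\item Every other listed part belongs to $\cS$. For these parts, of which there are at most $t$, put $D'(P)=\varnothing$.
\end{itemize}

\noindent\emph{Step 3: colouring and counting.}
Colour the listed parts in the order of the list. When $P$ is reached, the outer ends of $D'(P)$ have already been coloured. Choose a proper colouring of $H_P$ that makes at least half of $D'(P)$ bichromatic, and let $F(P)$ be the set of bichromatic edges of $D'(P)$.

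Let $H$ be the graph on the union of the listed parts whose edges are all the bichromatic edges of $G$ within that union. Then $H$ is bipartite. Every large listed part $P$ has at least $2q\ge2k$ vertices, and $H[P]\supseteq H_P$ is $k$-connected. We have $|F(P)|\ge2k^2$ for all but at most $t$ listed parts, and $|F(Q_j)|\ge2k^2(\ell+1)$ for every $j$.

Suppose that $H[U]$ is $k$-connected, where $U\supsetneq Q_j$ is contained in the union of the parts listed up to and including $Q_j$. Since $|U|>|Q_j|\ge2q$, the set $U$ is good. By \eqref{eq:largest}, it is larger than every part it meets. This contradicts Lemma~\ref{lem:partition}(a), so there is no such $U$.

Thus Lemma~\ref{lem:count} applies to $H$, the list and the attachments $F(P)$, with $J$ the set of positions of $Q_1,\dots,Q_r$. It gives $r\le t/\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
The graph $G$ is $9q$-connected, so the preceding lemmas apply. Let $p$ be the number of large parts of $\cP$. We must show that $p>\ell^{\ell-1}$.

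Since $G$ has no spanning bipartite $k$-connected subgraph, $R\ne V(G)$. By Lemma~\ref{lem:partition}(b), no other part has an attachment of size $5k^2$ with all outer ends in $R$. Hence $\tau(5k^2)\ge1$.

On the other hand, take all large parts other than $R$ as seeds. By Lemma~\ref{lem:partition}(c), the process with threshold $q$ cannot stop while an uninfected singleton remains. Hence $\tau(q)\le p-1$.

Apply Lemma~\ref{lem:step} with $K=5k^2i$ for $i=1,\dots,\ell-1$. This gives
\[
p-1\ge\tau(q)\ge\ell^{\ell-1}\,\tau(5k^2)\ge\ell^{\ell-1}.
\]
The graphs $H_P$ for the large parts $P$ are the required subgraphs, as each has at least $2q=10k^2\ell$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:structure}, a $45k^2\ell$-connected graph with no spanning bipartite $k$-connected subgraph has more than $10k^2\ell^\ell$ vertices. This is the first assertion.

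For the second, put $x=\log n>1$ and $y=2x/\log x$. Since $\log x\le2\sqrt x$, we have $y\ge\sqrt x$, and so $y\log y\ge x$. Also $y\ge2e>5$. Thus $\ell=\lceil y\rceil$ satisfies $\ell^\ell\ge n$ and $\ell\le6y/5$, which gives
\[
f(k,n)\le54k^2y=108\,k^2\,\frac{\log n}{\log\log n}.
\]
Finally, for fixed $\varepsilon>0$, the integer $\ell=\lceil(1+\varepsilon)\log n/\log\log n\rceil$ satisfies $\ell^\ell\ge n$ for all sufficiently large $n$. This gives the constant $45+o(1)$.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix an integer $r\ge2$. Let $s$ be a positive multiple of $r5^r$, and put $h=3s/(5r)$. For all $n$ sufficiently large in terms of $s$, we construct an $s$-connected graph $G$ on $n$ vertices that has no spanning bipartite $k$-connected subgraph whenever
\begin{equation}\label{eq:k}
k\ge\Bigl(\frac25+\frac{23}r\Bigr)s+r+2.
\end{equation}
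The proposition follows by choosing $r$ large in terms of $\varepsilon$ and then, for large $k$, taking the largest permitted $s$ satisfying \eqref{eq:k}.

\medskip\noindent\emph{Construction.}
Start with a clique $X$ on at least $2s-1$ vertices, and fix $X_0\subseteq X$ of size $2s-1$. For each $s$-subset $Y$ of $X_0$, choose $T\subseteq Y$ of size $2s/5$ and add the following gadget on new vertices.
\begin{itemize}
\item Its \emph{core} consists of disjoint $s$-vertex cliques $C_1,\dots,C_h$, with a perfect matching between each two consecutive cliques. Add a matching from $T$ into $C_1$ that covers $T$.
\item In each $C_j$ choose sets $S_{j,1},\dots,S_{j,r}$ of size $3s/5$, any two of which share exactly $9s/25$ vertices. To do so, label the vertices of $C_j$ by the elements of $\{1,\dots,5\}^r$, using each label equally often, and let $S_{j,i}$ consist of the vertices whose $i$th coordinate is at most $3$.
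\item For each pair $(j,i)$, add two adjacent vertices $p_{j,i}$ and $y_{j,i}$. Join $p_{j,i}$ to all of $S_{j,i}\cup T$, and join $y_{j,i}$ to all of $Y$.
\end{itemize}
Choose $|X|$ so that $G$ has exactly $n$ vertices.

\medskip\noindent\emph{Connectivity.}
The clique $X$, together with the vertices $y_{j,i}$ of all gadgets, induces an $s$-connected graph $G_0$. Each core is $s$-connected, since deleting fewer than $s$ vertices leaves an edge of each of its perfect matchings.

Each core is joined to $G_0$ by $s$ disjoint paths: the $2s/5$ matching edges from $T$, and $hr=3s/5$ paths $y_{j,i}\,p_{j,i}\,c_{j,i}$ with $c_{j,i}\in S_{j,i}$. The vertices $c_{j,i}$ can be chosen distinct and not matched to $T$, because $3s/5-2s/5\ge r$. Finally, each $p_{j,i}$ has $s+1$ neighbours in the union of $G_0$ and its core. Hence $G$ is $s$-connected.

\medskip\noindent\emph{Colourings.}
Suppose that the bichromatic edges of some red--blue colouring form a spanning $k$-connected graph $H$, where $k$ satisfies \eqref{eq:k}. Some $s$-subset $Y$ of $X_0$ is monochromatic, say red. Consider its gadget. Each $y_{j,i}$ has only one neighbour outside $Y$, so it is blue.

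A vertex of $C_j$ has at most $r+2$ neighbours outside $C_j$. Thus any blue vertex of $C_j$ has at least $2s/5$ red neighbours in $C_j$. It follows that the set $B_j$ of blue vertices of $C_j$ has density $\beta_j=|B_j|/s\le3/5$. If $p_{j,i}$ is red, then $|B_j\cap S_{j,i}|\ge k-1\ge2s/5$, and so
\begin{equation}\label{eq:cov}
\frac{|B_j\cap S_{j,i}|}s-\frac35\beta_j\ge\frac25-\frac9{25}=\frac1{25}.
\end{equation}

Give $C_j$ the uniform probability measure. The functions $\mathbf 1_{S_{j,i}}-3/5$, for $1\le i\le r$, are pairwise orthogonal and have squared norm $6/25$. The left side of \eqref{eq:cov} is the inner product of the $i$th function with $\mathbf 1_{B_j}-\beta_j$, which has squared norm at most $1/4$. By Bessel's inequality, for each $j$ the number of red vertices $p_{j,i}$ is at most
\[
\frac14\cdot\frac6{25}\cdot25^2<38.
\]

Delete $T$ and all red vertices $p_{j,i}$ of this gadget. At most $2s/5+37h<k$ vertices are deleted. Every remaining edge $p_{j,i}y_{j,i}$ of the gadget has two blue ends, so it is not in $H$. The core is therefore separated in $H$ from the vertices $y_{j,i}$, contradicting the $k$-connectivity of $H$.
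\end{proof}

\begin{thebibliography}{9}

\bibitem{CHS}
M.~Christoph, Z.~Hunter and B.~Sudakov,
Thinning and sprinkling: from robust sampling to almost Hamiltonicity,
arXiv:2609.30165 (2026).

\bibitem{DF}
M.~Delcourt and A.~Ferber,
On a conjecture of Thomassen,
\emph{Electron. J. Combin.} 22(3) (2015), P3.2.

\bibitem{GHZ}
G.~Gutin, Y.~Hao and Y.~Zhou,
An $O(k\log(n/k))$ bound on spanning bipartite connectivity,
arXiv:2609.23262 (2026).

\bibitem{M}
W.~Mader,
Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte,
\emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

\bibitem{T}
C.~Thomassen,
Configurations in graphs of large minimum degree, connectivity, or chromatic number,
\emph{Ann. New York Acad. Sci.} 555 (1989), 402--412.

\bibitem{Y}
R.~Yuster,
Highly connected graphs have highly connected spanning bipartite subgraphs,
\emph{Electron. J. Combin.} 31(1) (2024), P1.67.

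\end{thebibliography}
\end{document}
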